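\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TP}{{\mathbb{TP}}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\wh}{\widehat}
\newcommand{\df}[1]{\textsl{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rec}{rec}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{B\'ezout's Theorem on Tropical Linear Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove B\'ezout's theorem for cycles on an arbitrary tropical linear space, under a dimension condition at infinity. For effective cycles in $\RR^n$, and for products with effective divisors on any tropical linear space, the condition is also necessary. B\'ezout's inequality turns out to hold on all tropical linear spaces of dimension at most three and to fail in dimension four. We replace it by two-sided bounds for all effective cycles. They are sharp for divisors, and in codimension $k$ they are sharp up to a factor $5(k+1)^{3/2}$.
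\end{abstract}

\maketitle

\section{Introduction}

Allermann and Rau \cite{AR} constructed an intersection product of tropical cycles in $\RR^n$. They proved B\'ezout's formula $\deg(C\cdot D)=\deg(C)\deg(D)$ for cycles of complementary dimensions that are \df{$\PP^n$-generic}, which means that their unbounded directions are those of a standard linear space \cite[theorem 9.16]{AR}. Without a hypothesis the formula is false. Shaw \cite{Sh} and Fran\c{c}ois and Rau \cite{FR} later defined a product $C\cdot_X D$ on every tropical linear space $X\subseteq\RR^n$. This raises two questions: when does B\'ezout's formula hold on $X$, and how far can it be from the truth otherwise?

We treat these questions in turn. Sections \ref{sec-degrees} and \ref{sec-linear} contain preparations. In section \ref{sec-bezout} we consider the part $C_I$ of the closure of $C$ in tropical projective space where exactly the coordinates in $I$ are $-\infty$. We show that B\'ezout's formula holds on $X$, for cycles with arbitrary weights and $\dim C+\dim D\ge\dim X$, as soon as
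\[
(\dim C-\dim C_I)+(\dim D-\dim D_I)>\rk(I)\quad\text{for all }I. \tag{$*$}
\]
Here $\rk$ is the rank function of the matroid of $X$, so $\rk(I)=|I|$ for $X=\RR^n$. In fact a weaker local condition suffices (theorem \ref{thm-bezout}). Suppose now that $C$ and $D$ are effective, and that $X=\RR^n$ or one of the cycles is a divisor on $X$. Then we prove that $\deg(C\cdot_XD)\le\deg(C)\deg(D)$, with equality \emph{if and only if} $(*)$ holds (theorem \ref{thm-converse}). This covers all $X$ of dimension at most three. In dimension four both the inequality and the necessity of $(*)$ break down.

The second question is the subject of sections \ref{sec-formula} and \ref{sec-bounds}. We write $C\cdot_XD$ as an explicit alternating sum of effective cycles. If $X$ has codimension $c\ge1$ in $\RR^n$ and $D$ has codimension $k$ in $X$, this yields
\[
|\deg(C\cdot_XD)|\le 2^k\binom{c+k-1}{k}\deg(C)\deg(D)
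\]
for all effective $C$ and $D$, whatever the dimension of $X$ (theorem \ref{thm-bounds}). For $k=1$ the quotient $\deg(C\cdot_XD)/(\deg(C)\deg(D))$ lies in $[-c,1]$, and both ends are attained. For all $k\ge2$ and $c\ge1$ the displayed bound is attained with either sign up to a factor $5(k+1)^{3/2}$ (theorem \ref{thm-sharp}). We do not determine the exact constant for $k\ge2$.

Several earlier results are close to ours. Allermann, Hampe and Rau \cite{AHR} showed that the product on $\RR^n$ commutes with passing to recession fans. The inequality $\deg(C\cdot D)\le\deg(C)\deg(D)$ for effective cycles in $\RR^n$ is due to Babaee, Dinh and Green-Tripp \cite[corollary 3.7]{BDG}, who use currents; in $\RR^n$ our contribution is the equality criterion. For intersections of hypersurfaces such a criterion is a statement on mixed volumes and is known \cite[theorem 2.6]{SZ}, see also \cite{BiS}. On linear spaces other than $\RR^n$ the B\'ezout theorems we know concern curves in planes. There Shaw \cite{Sh} and Brugall\'e and Shaw \cite{BrS} express the intersection number of two fan curves as the product of their degrees minus contributions at infinity.

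Some of our methods are borrowed as well. Reduction to the diagonal of a join is classical \cite[chapter 8]{Fu}, and our descriptions of the diagonal are variants of the one in \cite{FR}. For matroid fans, the functions we use are Chern roots of the tautological classes of Berget, Eur, Spink and Tseng \cite{BEST}. Minkowski sums of cycles and their degrees were studied by Fink \cite{Fi}. The argument for divisors imitates the negativity lemma of birational geometry \cite[lemma 3.39]{KM}.

\section{Degrees and boundary strata}\label{sec-degrees}

Cycles, rational functions and push-forwards are those of \cite{AR}. Occasionally we use rational multiples of rational functions. A cycle is \df{effective} if its weights are non-negative.

Let $E=\{0,\dots,n\}$, write $e_S=\sum_{i\in S}e_i\in\RR^E$ and $\one=e_E$, and identify $\RR^n$ with $\RR^E/\RR\one$. The preimage in $\RR^E$ of a cycle $Z$ is denoted by $\wh Z$. A rational function $\varphi$ on $\RR^E$ has \df{weight} $a$ if $\varphi(x+t\one)=\varphi(x)+at$. It then acts on cycles in $\RR^n$ through $\varphi-ax_0$, and this corresponds to forming $\varphi\cdot\wh Z$. We put
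\[
h_A(x)=\max_{i\in A}x_i,\qquad h=h_E,\qquad L_k=h^{n-k}\cdot\RR^n .
\]
Thus $L_k$ is the locus where the maximum is attained at least $n-k+1$ times, with weights one \cite[example 3.9]{AR}. Its translate by $v$ is $L_k(v)=h(\cdot-v)^{n-k}\cdot\RR^n$. The \df{degree} of a $k$-cycle $Z$ is $\deg(Z)=\deg(h^k\cdot Z)$.

\begin{remark}[Standard facts]\label{rem-facts}
We will use the following throughout.
\begin{enumerate}
\item The star of $\varphi\cdot Z$ at a point $p$ is the product of the star of $Z$ with the \df{germ} $u\mapsto(\varphi(p+\varepsilon u)-\varphi(p))/\varepsilon$, $0<\varepsilon\ll1$. Germs are \df{fan functions}, i.e.\ linear on the cones of a fan.
\item A homogeneous polynomial in fan functions acts on a fan cycle $Z$ only through the piecewise polynomial function it defines on $|Z|$. It acts by zero if this function lies in the ideal generated by the linear functions (\cite{Fr}, \cite[section 4]{GS}).
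\item For $s=\dim Z$, the number $\deg(\varphi_1\cdots\varphi_s\cdot Z)$ does not change if we add bounded functions to the $\varphi_i$ \cite[lemma 8.3]{AR} or replace $Z$ by its recession cycle $\rec Z$. Moreover, $\rec(Z\cdot Z')=\rec Z\cdot\rec Z'$ \cite[section 5]{AHR}.
\item Multiplication by a convex function preserves effectivity. In particular a non-zero effective cycle has positive degree, since a suitable $L_k(v)$ meets one of its facets transversally.
\end{enumerate}
\end{remark}

\begin{lemma}[Monotonicity]\label{lem-mono}
Let $Z$ be an effective $s$-cycle in $\RR^n$.
\begin{enumerate}
\item If $\varphi_i,\varphi_i'$ are convex and each $\varphi_i-\varphi_i'$ is bounded above on $|Z|$, then $\deg(\varphi_1\cdots\varphi_s\cdot Z)\le\deg(\varphi_1'\cdots\varphi_s'\cdot Z)$.
\item If $\emptyset\ne A\subseteq E$ and $h-h_A$ is unbounded on $|Z|$, then $\deg(h_A^s\cdot Z)<\deg(Z)$.
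\end{enumerate}
\end{lemma}

\begin{proof}
(a): Changing one factor at a time, we may assume $s=1$. The degree of $(\varphi_1-\varphi_1')\cdot Z$ is the weighted sum of the outgoing slopes on the unbounded edges, and none of these is positive.

(b): Choose $t$ so large that $h-h_A<t$ on the finite set $K=|h_A^s\cdot Z|$, and let $g=\max\{h_A,h-t\}$. Then $g^s\cdot Z$ is effective of degree $\deg(Z)$, and it agrees with $h_A^s\cdot Z$ near $K$. So it suffices to find a point of $g^s\cdot Z$ outside $K$.

Pick $q\in|Z|$ with $h(q)-h_A(q)\ge t$, and $j$ with $q_j=h(q)$. The function $g-x_j$ equals $-t$ at $q$ and exceeds $-t$ on $K$. Let $\lambda=\sum\lambda_ix_i$ be a generic rational linear form close to $x_j$ with $\lambda_i>0$ and $\sum\lambda_i=1$. Then $g-\lambda$ is still smaller at $q$ than on $K$. It tends to $+\infty$ at infinity, so it has a minimum on $|Z|$ at some $w\notin K$. Subdivide $Z$ into pointed polyhedra on which $g$ is affine. By genericity $g-\lambda$ is constant on no edge, so the minimum is isolated. Hence, on the star $Z_w$ of $Z$ at $w$, the germ of $g-\lambda$ is at least $\varepsilon(h-\lambda)$ for some rational $\varepsilon>0$. By (a), the weight of $w$ in $g^s\cdot Z$ is at least $\varepsilon^s\deg(Z_w)>0$.
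\end{proof}

\begin{construction}[Joins]\label{constr-join}
The \df{join} of two cycles $C,D$ in $\RR^n$ is the cycle $J=(\wh C\times\wh D)/\RR\one$ in $\RR^{E\sqcup E}/\RR\one$. It has dimension $s+1$, where $s=\dim C+\dim D$. Its degree is computed with $H(x,y)=\max\{h(x),h(y)\}$, and we claim that
\[
\deg(J)=\deg(C)\deg(D).
\]
Indeed, the germs of $H-h(x)$ and $H-h(y)$ have product zero at every point. So as operators on cycles
\[
H^{s+1}=h(y)^{s+1}+(H-h(y))\sum_{a+b=s}h(x)^ah(y)^b .
\]
On $J$ only the term with $a=\dim C$ survives. In this term $h(x)^ah(y)^b\cdot J$ consists of $\deg(C)\deg(D)$ joins of two points, counted with weights, and $H-h(y)$ has degree one on each of them.
\end{construction}

\begin{definition}[Boundary strata]
Let $\TP^n=([-\infty,\infty)^E\setminus\{-\infty\one\})/\RR\one$. For $\emptyset\ne I\subsetneq E$ let $O_I=\RR^{E\setminus I}/\RR\one$ be the stratum where exactly the coordinates in $I$ are $-\infty$, and let $\pi_I:\RR^n\to O_I$ be the projection. For a cycle $Z$ we denote by $Z_I$ the intersection of $O_I$ with the closure of $|Z|$. We set $\dim\emptyset=-\infty$. A vector $u\in\RR^n$ has \df{type} $I$ if $I=\{i\mid u_i<h(u)\}$.
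\end{definition}

The closure of a polyhedron $\sigma$ meets $O_I$ if and only if $\sigma$ has a recession direction of type $I$, and then the intersection is $\pi_I(\sigma)$ \cite[lemma 3.9]{OR}. In particular $\dim Z_I<\dim Z$.

\begin{lemma}\label{lem-ray}
Let $Z$ be effective and $\dim Z_I\ge q\ge0$. Then for some $v$ the cycle $L_{n-q}(v)\cdot Z$ contains a ray whose direction has type $I$.
\end{lemma}

\begin{proof}
Take a facet $\sigma$ with a recession direction $u$ of type $I$ and $\dim\pi_I(\sigma)\ge q$. There are $q+1$ coordinates outside $I$ that are independent on $\wh\sigma$. Fix $w$ in the relative interior of $\sigma$, and choose $v$ such that exactly these coordinates of $w-v$ are maximal. This remains true along $w+\RR_{\ge0}u$, so $L_{n-q}(v)$ meets $\sigma$ transversally along this ray.
\end{proof}

\section{Tropical linear spaces}\label{sec-linear}

\begin{definition}[Tropical linear spaces]\label{def-linear}
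A \df{valuated matroid} of rank $r$ is a function $\mu\not\equiv-\infty$ from the $r$-subsets of $E$ to $\RR\cup\{-\infty\}$ with the following property: for all $B,B'$ and $b\in B'\setminus B$ there is $i\in B\setminus B'$ with
\[
\mu(B)+\mu(B')\le\mu(B-i+b)+\mu(B'-b+i).
\]
The sets with finite value are the bases of a matroid $M$, whose rank function we denote by $\rk$. For $z\in\RR^E$ the sets minimizing $\sum_{i\in B}z_i-\mu(B)$ are the bases of a matroid $M_z$. If $M$ is loopless, the \df{tropical linear space} $X$ of $\mu$ is the cycle with weights one given by $\wh X=\{z\mid M_z\text{ is loopless}\}$. We write $d=r-1$ for its dimension and $c=n-d$ for its codimension. A matroid $N$ is regarded as valuated with values $0$ and $-\infty$, and its linear space is the fan $X(N)$.
\end{definition}

We recall some well-known properties (see \cite{Sp}, \cite{FR}). A point $z$ lies in $\wh X$ if and only if $\max_{i\in A}(z_i+\mu(A-i))$ is attained at least twice for every $(r+1)$-set $A$. For $\wh X(N)$ this says that the maximum of $z$ on each circuit is attained twice. In particular, $\wh X$ is closed under coordinatewise maxima. The star of $\wh X$ at $z$ is $\wh X(M_z)$. For generic $z\in\wh X$ the matroid $M_z$ is a direct sum of $r$ parallel classes, and the star is the space $\RR^r$ of vectors that are constant on each class. We have $\deg(X)=1$ and $\rec X=X(M)$. If $X_I$ is non-empty, it is the linear space of the contraction by $I$ and has dimension $d-\rk(I)$.

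\begin{remark}[The intersection product on $X$]\label{rem-product}
We need the following results.
\begin{enumerate}
\item The cycles in $X$ form a commutative ring with product $C\cdot_XD$ and unit $X$. We have $|C\cdot_XD|\subseteq|C|\cap|D|$ and $(\varphi\cdot C)\cdot_XD=\varphi\cdot(C\cdot_XD)$. If $P$ is a homogeneous polynomial in rational functions such that $P\cdot(\wh X\times\wh X)$ is the diagonal, then $P\cdot(\wh C\times\wh D)$ is the diagonal copy of $\wh{C\cdot_XD}$ \cite[sections 4--6]{FR}.
\item On $\wh X(N)$ and on $X(N)$, multiplication with the ambient cycle is an isomorphism from piecewise polynomials modulo the ideal of linear functions to fan cycles \cite[theorem A and section 4]{GS}.
\end{enumerate}
\end{remark}

\begin{construction}[Roots]\label{constr-roots}
Let $\mu$ be a valuated matroid, possibly with loops, and let $(b_1,\dots,b_r)$ be an ordered basis of $M$. For $0\le j\le r$ put
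\[
V_j(z)=\min_{B\supseteq\{b_1,\dots,b_j\}}\Big(\sum_{i\in B\setminus\{b_1,\dots,b_j\}}z_i-\mu(B)\Big).
\]
We call $f_j=V_{j-1}-V_j$, $j=1,\dots,r$, a system of \df{roots} of $\mu$. These are rational functions of weight one on $\RR^E$. They differ by bounded functions from the corresponding roots of $M$.

Now let $g_1,\dots,g_r$ be the roots of a matroid $N$. Two properties are immediate from the definition.
\begin{enumerate}
\item On $\wh X(N)$ we have $g_1(u)=u_{b_1}$, since $b_1$ lies in a basis of $N_u$.
\item If $b_1,\dots,b_s$ is a basis of $F\subseteq E$, then $g_{s+1},\dots,g_r$ are roots of $N/F$. In particular they only involve the coordinates outside $F$.
\end{enumerate}
\end{construction}

\begin{lemma}[Germs of roots]\label{lem-germs}
A symmetric polynomial in the germs of $f_1,\dots,f_r$ at $z\in\RR^E$ equals the same polynomial in any system of roots of $M_z$.
\end{lemma}

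\begin{proof}
First let $z$ be generic, so that each $V_j(z)$ has a unique minimizer $B_j$. If $b_j\in B_{j-1}$, then $B_j=B_{j-1}$. Otherwise apply the exchange property to $B_{j-1}$, $B_j$ and $b_j$. The set $B_j-b_j+i$ competes in $V_{j-1}$ and is no better than $B_{j-1}$. So $B_{j-1}-i+b_j$ is at least as good as $B_j$, and hence equal to it. In both cases $B_j\setminus\{b_1,\dots,b_j\}$ arises from $B_{j-1}\setminus\{b_1,\dots,b_{j-1}\}$ by removing one element. Thus the linear parts of the $f_j$ near $z$ are the coordinates in $B_0$, in some order.

For arbitrary $z$ apply this to $z+\varepsilon u$ with $u$ generic. The values of the germs at $u$ are the $u_i$ with $i$ in the $u$-minimal basis of $M_z$. The same holds for the roots of $M_z$, and the claim follows by continuity.
\end{proof}

From now on $f_1,\dots,f_r$ are roots of the valuated matroid of $X$.

\begin{lemma}\label{lem-diagonal}
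\begin{enumerate}
\item Let $z$ be a map from a cycle $Y$ to $\wh X$ whose coordinates are rational functions. Then $f_1(z)\cdots f_r(z)\cdot Y$ vanishes near every point at which some coordinate $z_i$ is locally affine.
\item Let $C,D$ be cycles in $X$ with join $J$, and let $z=\max\{x,y\}$ coordinatewise. Then $f_1(z)\cdots f_r(z)\cdot J$ is the diagonal copy of $C\cdot_XD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): At such a point $p$ use lemma \ref{lem-germs} with roots of the loopless matroid $M_{z(p)}$ for which $b_1=i$. By construction \ref{constr-roots} (a), the first factor is the germ of $z_i$, which is linear.

(b): By (a), the product with $\wh X\times\wh X$ is supported on the diagonal. At a generic point of the diagonal its star is $\prod_j\max\{u_j,v_j\}\cdot(\RR^r\times\RR^r)$, which has weight one. Now apply remark \ref{rem-product} (a).
\end{proof}

\section{B\'ezout's theorem}\label{sec-bezout}

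In the rest of the paper $C$ and $D$ are cycles in $X$ with $\ell:=\dim C+\dim D-d\ge0$.

\begin{definition}[Excess points]
A point $p\in C_I\cap D_I$ is an \df{excess point} if the local dimensions at $p$ satisfy
\[
\dim_pC_I+\dim_pD_I-(d-\rk(I))\ge\ell .
\]
\end{definition}

\begin{theorem}[B\'ezout's theorem]\label{thm-bezout}
Assume that in every stratum $O_I$ the set of excess points has dimension less than $\ell$. (For $\ell=0$ this means that there are none.) Then
\[
\deg(C\cdot_XD)=\deg(C)\deg(D).
\]
In particular this holds under condition $(*)$, and it holds if $\dim(C_I\cap D_I)<\ell$ for all $I$.
\end{theorem}

\begin{proof}
We first reduce to $\ell=0$. Let $C'=h(\cdot-v)^\ell\cdot C$ with $v$ generic. Then $\deg(C')=\deg(C)$ and $\deg(C'\cdot_XD)=\deg(C\cdot_XD)$. The set $C'_I$ lies in $C_I\cap L_{n-\ell}(v)_I$, and $L_{n-\ell}(v)_I$ is empty or a generic translate of a polyhedral set of codimension $\ell$ in $O_I$. So $C'_I$ contains no excess point of $(C,D)$, and $\dim_pC'_I\le\dim_pC_I-\ell$ for all $p$. Hence $(C',D)$ has no excess points.

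Now let $\ell=0$. After translating everything we may assume $0\in\wh X$. For $t>0$ consider the map
\[
z^t(x,y)=\max\{x,\;y,\;(H(x,y)-t)\one\},
\]
which sends $\wh X\times\wh X$ to $\wh X$, and the zero-cycle $Z_t=f_1(z^t)\cdots f_r(z^t)\cdot J$. The vector $z^t-H\one$ stays in $[-t,0]^E$, so each $f_j(z^t)-H$ is bounded. Therefore
\[
\deg(Z_t)=\deg(J)=\deg(C)\deg(D).
\]
On the open set $U_t$ where $\max\{x_i,y_i\}>H-t$ for all $i$, the cycle $Z_t$ agrees with the diagonal copy of $C\cdot_XD$ by lemma \ref{lem-diagonal} (b). For large $t$ this copy lies in $U_t$. So it suffices to show that $|Z_t|\subseteq U_t$ for large $t$.

Suppose that there are points $(x^t,y^t)\in|Z_t|\setminus U_t$ for a sequence $t\to\infty$, normalized by $H=0$. By lemma \ref{lem-diagonal} (a), for each $i$ either $x_i^t=y_i^t$ or both numbers are at most $-t$. After passing to a subsequence, $x^t$ and $y^t$ therefore converge to the same point $p\in[-\infty,0]^E$. One of its coordinates is $0$ and one is $-\infty$, so $p\in C_I\cap D_I$ for some $I$. We may also assume that the faces of $C$ and $D$ containing $x^t$ and $y^t$ do not depend on $t$. The closures of these faces contain $p$. Let $\pi$ be the projection forgetting both copies of $I$. Then the image under $\pi$ of the star of $J$ at $(x^t,y^t)$ has dimension at most
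\[
\dim_pC_I+\dim_pD_I+1\le d-\rk(I),
\]
because $p$ is not an excess point.

For large $t$ we have $z_i^t=\max\{x_i,y_i\}$ near $(x^t,y^t)$ for all $i\notin I$. The rank of $I$ in any $M_z$ is at most $\rk(I)$. By lemma \ref{lem-germs} and construction \ref{constr-roots} (b), the product defining $Z_t$ can thus be written locally so that at least $d+1-\rk(I)$ of its factors are pulled back along $\pi$. Each such factor lowers the dimension of the image of the support under $\pi$, since it is locally affine on this image outside a subset of smaller dimension. So $(x^t,y^t)$ has weight zero in $Z_t$, a contradiction.
\end{proof}

\begin{remark}[$\PP^n$-generic cycles]
If $C$ is $\PP^n$-generic, each facet lies in the sum of a polytope of some dimension $a$ and a cone spanned by $\dim C-a$ of the vectors $-e_i$. This gives $\dim C_I\le\dim C-|I|$. As $\dim D_I<\dim D$, condition $(*)$ then holds in $\RR^n$ for every $D$. So theorem \ref{thm-bezout} contains \cite[theorem 9.16]{AR}.
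\end{remark}

\begin{theorem}[The case of equality]\label{thm-converse}
Let $C$ and $D$ be effective. Assume that $X=\RR^n$ or that one of the two cycles has codimension at most one in $X$. (The latter is automatic for $d\le3$.) Then
\[
\deg(C\cdot_XD)\le\deg(C)\deg(D),
\]
and equality holds if and only if $(*)$ holds.
\end{theorem}

\begin{proof}
By theorem \ref{thm-bezout} we only have to prove the inequality, and that it is strict if $(*)$ fails for some $I$. A cycle of codimension zero is a multiple of $X$, and then $(*)$ holds. Two cases remain.

\emph{Case 1: $X=\RR^n$.} The roots are the coordinates. With $\psi_i=\max\{x_i,y_i\}\le H$, lemmas \ref{lem-diagonal} and \ref{lem-mono} (a) give
\[
\deg(C\cdot D)=\deg(H^\ell\psi_0\cdots\psi_n\cdot J)\le\deg(J).
\]
Suppose that $(*)$ fails for $I$, and put $A=I\sqcup I$. Then
\[
\dim J_A\ge\dim C_I+\dim D_I+1\ge q:=\ell+n+1-|I|.
\]
By lemma \ref{lem-ray} there is a $v$ such that $H-h_A$ is unbounded on the effective $|I|$-cycle $Z=H(\cdot-v)^q\cdot J$. Since $\psi_i\le h_A$ for $i\in I$, lemma \ref{lem-mono} yields
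\[
\deg(C\cdot D)\le\deg(h_A^{|I|}\cdot Z)<\deg(Z)=\deg(J).
\]

\emph{Case 2: $D$ is a divisor on $X$.} Let $X_0=X(M)$, $D_0=\rec D$ and $C_0=h^\ell\cdot\rec C$. Then $C_0$ is an effective fan curve in $X_0$. By lemma \ref{lem-diagonal} (b) and remark \ref{rem-facts} (c), we have $\deg(C\cdot_XD)=\deg(C_0\cdot_{X_0}D_0)$. By remark \ref{rem-product} (b), $D_0=\varphi\cdot X_0$ for a fan function $\varphi$, which we choose of weight $\deg(D)$. Put $\chi=\varphi-\deg(D)h$. Then
\begin{equation}\label{eq-defect}
\deg(C\cdot_XD)-\deg(C)\deg(D)=\sum_u\omega(u)\chi(u),
\end{equation}
where $u$ runs through the primitive generators of the rays of $C_0$ and $\omega(u)>0$ are the weights. The curve $h^{d-1}\cdot X_0$ consists of the rays $-e_G$ with weight one, where $G$ runs through the flats of rank one, and $\chi$ has degree zero on it. These flats partition $E$. So after subtracting a linear function we may assume that $\chi(-e_G)=0$ for all $G$.

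Let $\|u\|=\sum_i(h(u)-u_i)$, and let $\kappa\ge0$ be the maximum of $\chi(u)/\|u\|$ on $X_0\setminus\{0\}$. Then $\Phi=\chi-\kappa\|\cdot\|$ is non-positive on $X_0$. The type of a non-zero point of $X_0$ is a flat $F$, and the points of this type form the connected set
\[
\Omega_F=\{(u_F,0)\mid u_F\in\wh X(M|F),\ u_i<0\text{ for all }i\in F\}.
\]
Put $a_F=d-\rk(F)$.

\emph{Claim: If $\Phi$ has a zero in $\Omega_F$, then $\Phi$ vanishes on $\Omega_F$ and $h^{a_F}\cdot D_0$ does not meet $\Omega_F$.}

For $u\in\Omega_F$ we have $M_u=(M|F)_u\oplus M/F$, and the germ of $h$ at $u$ is $h_{E\setminus F}$. As $X(M/F)$ has dimension $a_F$ and degree one, $h^{a_F}\cdot X_0$ coincides near $u$ with $\Omega_F$, and higher powers of $h$ give zero there. On $\Omega_F$ the function $h$ is linear, so there $\Phi\cdot\Omega_F=h^{a_F}\cdot D_0$, which is effective. Now suppose $\Phi(u)=0$. The germ $\gamma$ of $\Phi$ is non-positive on the star $Y$ of $\Omega_F$ at $u$, and $\gamma\cdot Y$ is effective. Let $w\ne0$ be a rational point in the interior of a facet of $Y$. Multiplying $Y$ by functions $\max\{0,\lambda\}$, for suitable linear forms $\lambda$ vanishing at $w$, gives an effective fan curve through $w$. The degree of $\gamma$ on this curve is non-negative and is a sum of non-positive terms, so $\gamma(w)=0$. Hence the zero set of $\Phi$ is open and closed in $\Omega_F$, and the claim follows.

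By the choice of $\kappa$, the function $\Phi$ has a zero in some $\Omega_F$. It then vanishes on the closure of $\Omega_F$, which contains $-e_G$ for every flat $G\subseteq F$ of rank one. Thus $\kappa=0$ and $\chi=\Phi\le0$. By \eqref{eq-defect} this proves the inequality.

Finally suppose that $(*)$ fails for $I$. Since $\dim C_I\le\ell$ and $\dim D_I\le a:=d-\rk(I)$, both are equalities. By lemma \ref{lem-ray}, some effective curve $L_{n-\ell}(v)\cdot C$ has a ray of type $I$. Its recession cycle is $C_0$, so $I$ is a flat and one of the vectors $u$ in \eqref{eq-defect} lies in $\Omega_I$. Likewise some $Z=L_{n-a}(v')\cdot D$ contains a ray of type $I$, so $\deg(h_I^{\dim Z}\cdot Z)<\deg(Z)$ by lemma \ref{lem-mono} (b). The same inequality holds for $\rec Z=h^a\cdot D_0$. Hence $h\ne h_I$ at some point of $h^a\cdot D_0$, and this point has type $F\supseteq I$. As $h^a\cdot X_0$ vanishes near $\Omega_F$ if $\rk(F)>\rk(I)$, we get $F=I$. The claim now gives $\chi(u)<0$, so the inequality is strict.
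\end{proof}

\begin{corollary}[Several cycles]
Let $C_1,\dots,C_m$ be effective cycles in $\RR^n$ whose codimensions add up to at most $n$. Then $\deg(C_1\cdots C_m)=\prod_a\deg(C_a)$ if and only if
\[
\sum_{a=1}^m\big(\dim C_a-\dim(C_a)_I\big)>(m-1)|I|\quad\text{for all }I.
\]
\end{corollary}

\begin{proof}
Apply theorem \ref{thm-converse} to $(\wh C_1\times\dots\times\wh C_m)/\RR\one$ and the small diagonal in $(\RR^E)^m/\RR\one$. These cycles have degrees $\prod_a\deg(C_a)$ and $1$, and their product is the diagonal copy of $C_1\cdots C_m$. The small diagonal only reaches the strata $O_{I\sqcup\dots\sqcup I}$, where its dimension drops by $|I|$.
\end{proof}

\section{A formula for the intersection product}\label{sec-formula}

To estimate $C\cdot_XD$ in general we need a description of the diagonal in which the roots act on the first factor only.

\begin{definition}\label{def-sigma}
Define operators $\sigma_j$ on cycles in $\RR^n$ by $\sum_j\sigma_jt^j=\prod_{i=1}^r(1-tf_i)$. By lemma \ref{lem-germs} they do not depend on the choice of the roots. The operators formed from the roots of a matroid $N$ are denoted by $\sigma_j(N)$.
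\end{definition}

\begin{lemma}\label{lem-local}
Let $x\in\RR^E$ and $y\in\wh X$ satisfy $y\le x$, and assume that $T=\{i\mid y_i=x_i\}$ is non-empty. Then $N=M_x/(E\setminus T)$ is loopless, and the projection to $\RR^T$ maps the star of $\wh X$ at $y$ into $\wh X(N)$.
\end{lemma}

\begin{proof}
Every circuit of $N$ has the form $\Gamma\cap T\ne\emptyset$ for a circuit $\Gamma$ of $M_x$. Choose an $(r+1)$-set $A$ containing $\Gamma$ and a basis of $M_x$. Then $\Gamma$ is the set of $i\in A$ maximizing $x_i+\mu(A-i)$. Hence $\Gamma\cap T$ is the set of $i\in A$ maximizing $y_i+\mu(A-i)$. It follows that $|\Gamma\cap T|\ge2$, and that every vector in the star at $y$ attains its maximum on $\Gamma\cap T$ at least twice.
\end{proof}

\begin{lemma}\label{lem-vanishing}
Let $N$ be a loopless matroid on $T\neq\emptyset$ with roots $g_1,\dots,g_s$. Then on $\RR^T\times\wh X(N)$ the piecewise polynomial
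\[
R_N(u,v)=\prod_{j=1}^s\big(g_j(u)+h_T(v-u)\big)
\]
lies in the ideal generated by the linear functions.
\end{lemma}

\begin{proof}
First let $N$ be a direct sum of parallel classes $T_1,\dots,T_s$. We may take $g_j(u)=\min_{i\in T_j}u_i$, and $v$ has a constant value $v_j$ on $T_j$. Then $h_T(v-u)=\max_j(v_j-g_j(u))$. Modulo linear functions $R_N$ equals $\prod_j(g_j(u)-v_j+h_T(v-u))$, which is identically zero.

In general we use induction on $|T|$. By the first case we may assume that $N$ is not free, so $|T|\ge s+1$. As $\RR^T\times\wh X(N)$ is a matroid fan, it suffices by remark \ref{rem-product} (b) to show that the $|T|$-dimensional cycle $Z=R_N\cdot(\RR^T\times\wh X(N))$ is zero. Consider a point $(x,y)$. Adding a multiple of $\one$ to $y$, we may assume $y\le x$ with equality exactly on a non-empty set $T'$. The germ of $h_T(v-u)$ is then $h_{T'}(v-u)$. If $T'\ne T$, then by lemma \ref{lem-germs} and construction \ref{constr-roots} (b) the product of the germs has the factor $R_{N'}$ with $N'=N_x/(T\setminus T')$. By lemma \ref{lem-local} and induction, $Z$ vanishes near $(x,y)$.

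So $Z$ is supported on the $(s+1)$-dimensional set where $y\in\wh X(N)$ and $y-x\in\RR\one$. At a generic point of this set $N_x=N_y$ is a direct sum of parallel classes, and $Z$ vanishes there by the first case. Since $|T|\ge s+1$, we get $Z=0$.
\end{proof}

\begin{theorem}[Product formula]\label{thm-formula}
Let $\pi:\RR^n\times\RR^n\to\RR^n$, $(x,y)\mapsto x$. Then
\[
C\cdot_XD=\sum_{j=0}^d(-1)^j\,\pi_*\Big(h(y-x)^{d-j}\cdot\big((\sigma_j\cdot C)\times D\big)\Big).
\]
\end{theorem}

\begin{proof}
Let $P=\sum_{j=0}^d(-1)^j\sigma_j(x)h(y-x)^{d-j}$. We show that $P\cdot(\wh X\times\wh X)$ is the locus $y-x\in\RR\one$ with weight one. Then $\max\{x_0,y_0\}\cdot P$ cuts out the diagonal, and the theorem follows from remark \ref{rem-product} (a).

Take $(x,y)\in\wh X\times\wh X$, normalized so that $y\le x$ with equality exactly on $T\ne\emptyset$. Let $g_1,\dots,g_r$ be roots of $M_x$ for an ordered basis that starts with a basis of $E\setminus T$. On the star at $(x,y)$ the function $g_1(u)$ is linear, so $P$ acts there as
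\[
\prod_{j=2}^r\big(g_j(u)+h_T(v-u)\big).
\]
If $T\ne E$, then $E\setminus T$ has positive rank in the loopless matroid $M_x$. The product then has the factor $R_N$ with $N=M_x/(E\setminus T)$, and it acts by zero by lemmas \ref{lem-local} and \ref{lem-vanishing}. If $T=E$ and $x$ is generic, all $g_j$ are linear on the star $\RR^r\times\RR^r$. So $P$ acts as $h(v-u)^{r-1}$, which gives the locus $v-u\in\RR\one$ with weight one.
\end{proof}

\section{Bounds in arbitrary codimension}\label{sec-bounds}

For $c=0$ we read $\binom{c+j-1}{j}$ as $1$ if $j=0$ and as $0$ otherwise. For matroids, the numbers $a_j$ below can also be obtained from \cite[theorem A]{BEST}.

\begin{lemma}\label{lem-sigma}
\begin{enumerate}
\item Let $N$ be a matroid of corank $c$ on $E$. Put $a_j(N)=\deg(\sigma_j(N)\cdot L_j)$ for $j\le n$ and $a_j(N)=0$ for $j>n$. Then $0\le a_j(N)\le\binom{c+j-1}{j}$. The upper bound is attained if $N$ is uniform of rank at least $j$.
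\item For every effective cycle $Z$ in $\RR^n$, the cycle $\sigma_j\cdot Z$ is effective of degree at most $\binom{c+j-1}{j}\deg(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): We use induction on $|E|$ and may assume $1\le j\le n$. Fix $i\in E$. Forgetting $x_i$ pushes $L_j$ forward to the corresponding cycle in $\RR^{n-1}$, or to zero if $j=n$. If $i$ is a loop or a coloop, this gives $a_j(N)=a_j(N\setminus i)$.

Otherwise let $\theta$ be the function $V_0$ of $N\setminus i$ minus the function $V_0$ of $N/i$. For $b_1=i$, the roots of $N$ are $\min\{\theta,x_i\}$ and the roots of $N/i$. Letting $x_i\to\infty$, we see that the roots of $N\setminus i$ take the same values as $\theta$ and the roots of $N/i$. In particular $\theta\le h$, and
\[
\sigma_j(N)=\sigma_j(N\setminus i)+\max\{\theta-x_i,0\}\cdot\sigma_{j-1}(N/i).
\]
The function $\max\{\theta-x_i,0\}$ vanishes where $x_i=h(x)$, and it has value one at $-e_i$. Where $x_i<h(x)$, the cycle $L_j$ agrees with the preimage of $L_{j-1}\subseteq\RR^{n-1}$. So there $\sigma_{j-1}(N/i)\cdot L_j$ is the ray through $-e_i$ with weight $a_{j-1}(N/i)$. Hence $a_j(N)=a_j(N\setminus i)+a_{j-1}(N/i)$, and Pascal's rule gives all assertions.

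(b): By lemma \ref{lem-germs}, the stars of $\sigma_j\cdot\RR^n$ have the form $\sigma_j(N)\cdot\RR^n$. Roots of matroids are linear on the cones of the braid arrangement. Let $u$ be an interior point of such a cone of codimension $j$. Then $N_u$ is a direct sum of matroids $N_i$ on the level sets $E_i$ of $u$, and $\sum_i(|E_i|-1)=j$. So the cone has weight $\prod_ia_{|E_i|-1}(N_i)\ge0$. Thus $\sigma_j\cdot\RR^n$ is effective, and its degree is $a_j(M)$ by remark \ref{rem-facts} (c). Products of effective cycles in $\RR^n$ are effective, as the functions $\max\{x_i,y_i\}$ are convex. Now apply theorem \ref{thm-converse} to $\sigma_j\cdot Z=(\sigma_j\cdot\RR^n)\cdot Z$.
\end{proof}

\begin{theorem}[B\'ezout bounds]\label{thm-bounds}
Let $C$ and $D$ be effective, let $k$ be the codimension of $D$ in $X$, and put $t_j=\binom{c+j-1}{j}\binom{c+k}{k-j}$ for $0\le j\le k$. Then
\[
-\Big(\sum_{j\text{ odd}}t_j\Big)\deg(C)\deg(D)\le\deg(C\cdot_XD)\le\Big(\sum_{j\text{ even}}t_j\Big)\deg(C)\deg(D).
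\]
For $c\ge1$ both sums are at most $2^k\binom{c+k-1}{k}$.
\end{theorem}

\begin{proof}
Replacing $C$ by $h^\ell\cdot C$, we may assume $\dim C=k$. Let $A_j=\sigma_j\cdot C$. By theorem \ref{thm-formula} we have $\deg(C\cdot_XD)=\sum_{j=0}^k(-1)^j\nu_j$ with
\[
\nu_j=\deg\big(h(y-x)^{d-j}\cdot(A_j\times D)\big).
\]
Since $A_j$ is effective and $h(y-x)$ is convex, $\nu_j\ge0$.

By the projection formula, $\nu_j$ is the intersection number in $\RR^n$ of $L_{c+j}$ with the push-forward of $A_j\times D$ along $y-x$. The definition of the product in $\RR^n$ turns this into
\[
\nu_j=\deg\Big(\prod_{i=1}^nh_{\{0,i\}}(y-x-w)\cdot(A_j\times D\times L_{c+j})\Big)=\deg(D\cdot S_j),
\]
where $S_j$ is the push-forward of $A_j\times L_{c+j}$ along $(x,w)\mapsto x+w$. The cycle $S_j$ is effective of dimension $c+k$. From $h(x+w)\le h(x)+h(w)$ and lemma \ref{lem-mono} (a) we get
\[
\deg(S_j)\le\deg\big((h(x)+h(w))^{c+k}\cdot(A_j\times L_{c+j})\big)=\binom{c+k}{k-j}\deg(A_j).
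\]
Theorem \ref{thm-converse} in $\RR^n$ and lemma \ref{lem-sigma} now give $\nu_j\le t_j\deg(C)\deg(D)$, which proves the bounds. For $c\ge1$ we have
\[
t_j=\binom{c+k-1}{k}\binom kj\frac{c+k}{c+j}\le\binom{c+k-1}{k}\binom{k+1}{j+1},
\]
and summing over the $j$ of one parity gives the last assertion.
\end{proof}

It remains to see how good these bounds are.

\begin{construction}\label{constr-pairs}
Let $E$ consist of $m$ disjoint pairs, and let $p(S)$ be the number of pairs met by $S\subseteq E$. For $0\le s\le m$ let $N_s$ be the matroid with rank function $\min\{|S|,p(S)+s\}$. Its bases meet every pair and contain exactly $s$ of them. The fan $X(N_0)$ is the subspace on which the two coordinates of each pair agree. We identify it with $\RR^m/\RR\one$, which does not affect degrees, and write $w_{(1)}\le\dots\le w_{(m)}$ for the ordered coordinates there.

Let $\varphi_s$ be the function $V_0$ of $N_s$ minus that of $N_{s-1}$. It is linear on the braid cones, and its value at $-e_S$ is the rank of $S$ in $N_{s-1}$ minus the rank in $N_s$. So $\varphi_s\cdot X(N_s)=X(N_{s-1})$ by \cite[section 3]{FR}. On $X(N_0)$ we have $\varphi_s=w_{(s)}$.

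Given $c,k\ge1$ and $a\in\{0,1\}$, take $m=c+k+a$, $X=X(N_{a+k})$ and $D=X(N_a)$. Then $X$ has codimension $c$, and $D$ has degree one and codimension $k$ in $X$. Every $k$-cycle $C$ in $\RR^m/\RR\one$ lies in $X$, and
\begin{equation}\label{eq-pairs}
C\cdot_XD=w_{(a+1)}\cdots w_{(a+k)}\cdot C .
\end{equation}
In the next two examples the cycles $L_j$ are those of $\RR^m/\RR\one$.
\end{construction}

\begin{example}[Two linear spaces]\label{ex-linear}
Let $a=0$ and $C=L_k$. The product $w_{(1)}\cdots w_{(k)}$ is the product of the roots of the uniform matroid of rank $k$ on $c+k$ elements. By lemma \ref{lem-sigma} (a),
\begin{equation}\label{eq-linear}
\deg(C\cdot_XD)=\deg(w_{(1)}\cdots w_{(k)}\cdot L_k)=(-1)^k\binom{c+k-1}{k},
\end{equation}
although $\deg(C)=\deg(D)=1$. For $c=k=1$ this is the rigid curve of \cite[example 3.10]{AR}.

Both parts of theorem \ref{thm-converse} fail in dimension four. For $k=c=2$ consider the four-dimensional matroid fan $X'=h\cdot X$, which belongs to the truncation of $N_2$. The plane $L_2=h\cdot D=\varphi_1\varphi_2\cdot X'$ has degree one and self-intersection $3$ in $X'$. For $k=2$ and $c=1$ we have $d=4$ and $C=D$, and B\'ezout's formula holds by \eqref{eq-linear}. But $(*)$ fails if $I$ is one of the pairs, since then $\rk(I)=2$ and $\dim C_I=1$.
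\end{example}

One might expect \eqref{eq-linear} to be the extreme case. Cycles of higher degree exceed it by a factor that is exponential in $k$.

\begin{example}[Cycles of higher degree]\label{ex-nonlinear}
Let $a=1$, so $m=c+k+1$. The curve $\Gamma=w_{(2)}\cdots w_{(k+1)}\cdot L_{k+1}$ is supported on the rays $-e_S$ with $1\le s=|S|\le k+1$. The star of $\wh L_{k+1}$ at $-e_S$ is $\RR^S\times\wh L_{k+1-s}$, where the second factor has $m-s$ coordinates. The germs of $w_{(s)},\dots,w_{(2)}$ act on the first factor. Applied in this order, each agrees with $h_S$ on the cycle obtained so far, so together they give weight one. The remaining germs act on the second factor as in \eqref{eq-linear}. So the ray $-e_S$ has weight
\[
(-1)^{k+1-s}\binom{m-s-1}{c-1}.
\]
For $0\le q\le k+1$ consider the convex function
\[
\eta_q=\frac qm\sum_iw_i-(w_{(1)}+\dots+w_{(q)}),
\]
which has integer slopes up to a linear function, and the effective $k$-cycle $C_q=\eta_q\cdot L_{k+1}$. With $\alpha_s=s/(m-s)$ we have
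\[
\eta_q(-e_S)=\min\{s,q\}-\frac{sq}{m}=\frac{(m-q)(m-s)}{m}\min\{\alpha_s,\alpha_q\}.
\]
In particular $\deg(C_q)=\deg(\eta_q\cdot L_1)=m-q$ for $q\ge1$. Put $\rho_q=\deg(C_q\cdot_XD)/(m-q)$, so that $\rho_0=0$. By \eqref{eq-pairs} we have $\deg(C_q\cdot_XD)=\deg(\eta_q\cdot\Gamma)$. Summing over the $\binom ms$ rays of each size gives
\[
\rho_q=\binom{c+k}{k+1}\sum_{s=1}^{k+1}(-1)^{k+1-s}\binom{k+1}{s}\min\{\alpha_s,\alpha_q\}.
\]
Let $\beta_i=\alpha_{i+1}-\alpha_i=m/((m-i)(m-i-1))$. Then
\[
\rho_{i+1}-\rho_i=(-1)^{k-i}\binom{c+k}{k+1}\binom ki\beta_i\qquad(0\le i\le k).
\]
For $i\le k/2$ the numbers $\binom ki(\beta_i-\beta_0)$ are non-negative and increasing. Since $\beta_0=1/(c+k)$, we obtain for $0\le q\le k/2$
\begin{equation}\label{eq-nonlinear}
\begin{aligned}
(-1)^{k-q}\rho_{q+1}&=\binom{c+k}{k+1}\sum_{i=0}^q(-1)^{q-i}\binom ki\beta_i\\
&\ge\binom{c+k}{k+1}\beta_0\binom{k-1}{q}=\frac1{k+1}\binom{k-1}{q}\binom{c+k-1}{k}.
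\end{aligned}
\end{equation}
\end{example}

\begin{theorem}[Sharpness]\label{thm-sharp}
Fix $c,k\ge1$. Consider the quotients
\[
\frac{\deg(C\cdot_XD)}{\deg(C)\deg(D)}
\]
for all tropical linear spaces $X$ of codimension $c$ and all non-zero effective cycles $C,D$ in $X$ such that $D$ has codimension $k$ in $X$ and $\dim C\ge k$.
\begin{enumerate}
\item For $k=1$ the smallest quotient is $-c$ and the largest is $1$.
\item For $k\ge2$ both the supremum and the negative of the infimum lie between
\[
\frac{2^k}{5(k+1)^{3/2}}\binom{c+k-1}{k}\qquad\text{and}\qquad 2^k\binom{c+k-1}{k}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a): The bounds come from theorems \ref{thm-bounds} and \ref{thm-converse}. They are attained in example \ref{ex-linear} and for $D=h\cdot X$, respectively.

(b): The upper bound is theorem \ref{thm-bounds}. For the lower bound take $q=\lfloor k/2\rfloor$ and $q=\lfloor k/2\rfloor-1$ in \eqref{eq-nonlinear}. The two quotients $\rho_{q+1}$ have opposite signs, and in both cases
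\[
\binom{k-1}{q}\ge\frac13\binom{k}{\lfloor k/2\rfloor}\ge\frac{2^k}{3\sqrt{2k+2}}\ge\frac{2^k}{5\sqrt{k+1}}.\qedhere
\]
\end{proof}

\end{document}
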